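\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\N}{\mathcal{N}}
\newcommand{\pa}{\mathrm{par}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\am}{\mathrm{am}}

\begin{document}

\title{On the Chernoff bound for quantum channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the exponential rate of the error in the optimal test between two quantum channels. The rate is not given by the regularized Chernoff distance. For both parallel and adaptive strategies it is strictly larger on a non-empty open set of pairs of channels. A Chernoff bound that holds for all channels and all adaptive strategies is obtained by replacing regularization with amortization. This bound is the exact rate if the channels are disjoint and sufficiently far apart, and it becomes exact for every pair once a suitable pure qubit is added to the output. An example shows that the rate can lie strictly between the regularized and amortized distances.
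\end{abstract}

\section{Introduction}

A statistician who tests a quantum state chooses a measurement. A statistician who tests a quantum device also chooses what goes into it, and may feed one output, unmeasured, into the next trial. How fast can the error decline when all this freedom is used?

For states the answer is known. Kargin (2005) located the rate within a factor of two by means of fidelity, and found it exactly when the states commute or one of them is pure. Audenaert et al.\ (2007) and Nussbaum and Szko\l a (2009) then showed that it always equals the quantum Chernoff distance.

A device is described by a channel, and for channels the asymmetric problem is by now well understood. One evaluates the appropriate distance on the outputs of $n$ uses, optimizes over inputs, divides by $n$, and lets $n$ grow. This procedure is called regularization. It gives the Stein rate (Wang and Wilde 2019; Fang et al.\ 2020) and the strong converse rate (Fawzi and Fawzi 2021). The two were recently shown to have the same threshold; see, for example, Gao, Ji and Liu (2026) and Schmitt and Sutter (2026).

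The Chernoff rate for channels has remained open; Singh and Bergh (2026) give a recent account. It is known for classical channels (Hayashi 2009), for channels with classical input (Salek, Hayashi and Winter 2022), and for some other special families. It is also known when the rate is infinite (Duan, Feng and Ying 2009; Yu and Zhou 2021). In general the regularized Chernoff distance is achievable, and the natural question is whether it is optimal. The general converse bounds of Wilde et al.\ (2020) and Katariya and Wilde (2021) cannot decide this, since they are not tight even for channels that merely prepare a state.

This paper has three main results.

First, the regularized Chernoff distance is not optimal, either for parallel strategies (Theorem \ref{parallel}) or for adaptive ones (Theorem \ref{adaptive}). In both cases it fails on an open set of pairs of channels. For these pairs, repeating a block of any fixed length and measuring all the outputs jointly falls short of the optimal rate by a fixed amount. For adaptive strategies the ratio of the two rates can approach $3/2$.

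Second, the adaptive rate of every pair of channels is at most the Chernoff distance built from the amortized R\'enyi divergences of Wilde et al.\ (2020). The corresponding Hoeffding bound also holds (Theorem \ref{converse}). This extends the Nussbaum--Szko\l a theorem to arbitrary channels.

Third, the amortized distance is the exact rate for disjoint channels that are sufficiently far apart (Theorem \ref{exact}). Every pair can be brought into this class by adding one pure qubit to the output, which gives the amortized distance an operational meaning for all channels.

I do not obtain a formula that covers every pair. The last example shows that neither of these two distances is such a formula.

Section 2 states the problem, and Section 3 puts the results for states in the form needed later. Adaptive and parallel strategies are treated in Sections 4 and 5. Section 6 works out the adaptive counterexample, and Section 7 lists what remains open.

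\section{Testing Quantum Channels}

All Hilbert spaces are finite-dimensional and logarithms are natural. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert--Schmidt norm. The hypotheses are two channels from a space $A$ of dimension $d$ to a space $B$:
\[
\N_i(\omega)=\sum_y K_{i,y}\,\omega\,K_{i,y}^*,\qquad \sum_yK_{i,y}^*K_{i,y}=I,\qquad i=0,1.
\]
The Kraus operators of each channel are taken linearly independent. Let $m_i>0$ be the smallest eigenvalue of the matrix $(d^{-1}\tr K_{i,y}^*K_{i,y'})$. It is the smallest non-zero eigenvalue of the Choi state of $\N_i$.

The researcher may use the unknown channel $N$ times. In an \emph{adaptive} strategy she prepares a state of $M\otimes A$, where $M$ is a memory of any size, and sends $A$ through the channel. She then applies an arbitrary channel to $M\otimes B$ to produce the next memory and input, and so on. In a \emph{parallel} strategy she prepares one state of $M\otimes A^{\otimes N}$ and sends all the inputs at once. We write $\N_i$ also for $\mathrm{id}_M\otimes\N_i$.

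At the end she holds a state $\rho_0$ or $\rho_1$ and applies a test $0\le\Pi\le I$, with errors
\[
\alpha=\tr\rho_0(I-\Pi),\qquad \beta=\tr\rho_1\Pi .
\]
Let $R_N$ be the infimum of $(\alpha+\beta)/2$ over tests and strategies of a given class. The lower and upper limits of $-N^{-1}\log R_N$ are denoted by $\underline\xi_{\pa},\overline\xi_{\pa}$ for parallel strategies and by $\underline\xi_{\ad},\overline\xi_{\ad}$ for adaptive ones.

\section{Chernoff Bounds for States}

For $0<s<1$ put
\[
Q_s(\rho_0,\rho_1)=\tr\rho_0^s\rho_1^{1-s},\qquad C(\rho_0,\rho_1)=-\inf_s\log Q_s(\rho_0,\rho_1).
\]
The function $Q_s$ is multiplicative on tensor products and non-decreasing in each argument. It does not decrease when the same channel is applied to both states. The quantum Chernoff theorem says that the optimal error for $\rho_0^{\otimes N}$ against $\rho_1^{\otimes N}$ is $\exp[-NC(\rho_0,\rho_1)+o(N)]$.

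The \emph{regularized} distance $C_{\pa}$ is the supremum of $n^{-1}C(\rho_0,\rho_1)$ over all $n$ and all parallel strategies with $n$ uses. The distance $C_{\ad}$ is defined likewise with adaptive strategies. These are the best rates that can be approached by repeating a fixed block. The fidelity $F\ge Q_{1/2}$ bounds the average error below by $F^2/4$, as in Kargin (2005). Hence
\begin{equation}\label{sandwich}
C_{\pa}\le\underline\xi_{\pa}\le\overline\xi_{\pa}\le2C_{\pa},\qquad
C_{\ad}\le\underline\xi_{\ad}\le\overline\xi_{\ad}\le2C_{\ad}.
\end{equation}

The \emph{amortized} distance allows different inputs under the two hypotheses and charges for their difference:
\begin{equation}\label{amortized}
q_s=\inf_{\omega_0,\omega_1}\frac{Q_s(\N_0(\omega_0),\N_1(\omega_1))}{Q_s(\omega_0,\omega_1)},\qquad C_{\am}=-\inf_s\log q_s .
\end{equation}
The infimum is over all $M$ and all non-orthogonal pairs of states of $M\otimes A$. Their normalization does not affect the ratio. If the channels ignore the input and prepare $\sigma_0$ and $\sigma_1$, then $C_{\am}=C(\sigma_0,\sigma_1)$.

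It will be useful to describe a pair of states by inner products. Write $\rho_i=V_iV_i^*$, where $V_i$ is defined on an auxiliary space $E_i$. The \emph{Gram triple} of the pair is
\[
\Gamma=(P,G,S)=(V_0^*V_0,\;V_0^*V_1,\;V_1^*V_1).
\]
More generally, a \emph{triple} consists of $P\ge0$, $S\ge0$, and any operator $G$ from the support of $S$ to the support of $P$. Powers are taken on supports. We call a triple \emph{positive} if the block matrix with diagonal $P,S$ and corners $G,G^*$ is non-negative. This is equivalent to
\begin{equation}\label{angle}
c(\Gamma):=\|P^{-1/2}GS^{-1/2}\|\le1 .
\end{equation}
For a Gram triple, $c(\Gamma)$ is the cosine of the smallest angle between the supports of the two states.

Let $\lambda_a$ and $\mu_b$ be the positive eigenvalues of $P$ and $S$, and let $G_{ab}$ be the entries of $G$ in the corresponding eigenbases. Put $\ell_{ab}=\frac12\log(\lambda_a/\mu_b)$ and $k(v)=1/(2\cosh v)$. For real $u$ define
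\begin{align}
T_s(\Gamma)&=\|P^{(s-1)/2}GS^{-s/2}\|_2^2=\sum_{a,b}\frac{|G_{ab}|^2}{\lambda_a^{1-s}\mu_b^{s}},\\
H_u(\Gamma)&=\sum_{a,b}\frac{|G_{ab}|^2}{e^{-u}\lambda_a+e^u\mu_b}=\sum_{a,b}\frac{|G_{ab}|^2}{\sqrt{\lambda_a\mu_b}}\,k(u-\ell_{ab}).\label{H}
\end{align}
Both are non-negative quadratic forms in $G$, and $H_0\le T_s$. A shift of the variable gives
\begin{equation}\label{integral}
\int_{\mathbb R}H_u(\Gamma)e^{(2s-1)u}\,du=T_s(\Gamma)\int_{\mathbb R}k(v)e^{(2s-1)v}\,dv .
\end{equation}
Both forms are non-increasing in $P$ and $S$. Indeed, $H_u$ is the supremum over $Y$ of $2\,\mathrm{Re}\tr Y^*G-e^{-u}\tr Y^*PY-e^u\tr YSY^*$, and (\ref{integral}) passes the property to $T_s$.

The next statement is a form of the Nussbaum--Szko\l a inequality.

\begin{proposition}\label{oneshot}
Let $\Gamma$ be a Gram triple of non-negative operators $\rho_0,\rho_1$. Then $T_s(\Gamma)=Q_s(\rho_0,\rho_1)$, and every test has $\alpha+\beta\ge H_0(\Gamma)$.
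\end{proposition}

\textbf{Proof:} Write $V_0|a\rangle=\sqrt{\lambda_a}\,e_a$ and $V_1|b\rangle=\sqrt{\mu_b}\,f_b$. The $e_a$ and the $f_b$ are orthonormal eigenvectors of $\rho_0$ and $\rho_1$. Since $G_{ab}=\sqrt{\lambda_a\mu_b}\langle e_a|f_b\rangle$, the first claim follows. Next,
\[
G_{ab}=\sqrt{\lambda_a}\,\langle e_a|\Pi V_1|b\rangle+\sqrt{\mu_b}\,\langle a|V_0^*(I-\Pi)|f_b\rangle .
\]
The Cauchy--Schwarz inequality gives $H_0\le\|\Pi V_1\|_2^2+\|(I-\Pi)V_0\|_2^2\le\beta+\alpha$. QED.

Cheng and Liu (2026, Theorem 4.2) proved a two-sided comparison, whose other half is
\begin{equation}\label{chengliu}
\min_\Pi(\alpha+\beta)\le2H_0(\Gamma).
\end{equation}
We need (\ref{chengliu}) only to show that the example of Section 5 survives perturbation.

\section{Adaptive Strategies}

By (\ref{amortized}), the final states of any strategy satisfy $Q_s\ge q_s^N$. This does not give the Chernoff bound. The final states are not tensor powers, and for general states the error can be as small as a constant times $(\inf_sQ_s)^2$. We will therefore use (\ref{amortized}) at each step with many values of $s$ at once.

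\subsection{Generalities}

We may assume that the initial state is pure and that the operations between uses are isometries. Keeping what would otherwise be discarded increases neither the optimal error nor $Q_s$.

Define linear maps on $d\times d$ matrices by
\[
\Phi_{ij}(|m\rangle\langle n|)_{yy'}=\langle m|K_{i,y}^*K_{j,y'}|n\rangle .
\]
The maps $\Phi_{00}$ and $\Phi_{11}$ are channels, and $m_iI\le\Phi_{ii}(I/d)\le I$. Let $X=(X_{00},X_{01},X_{11})$ be a triple on $E_0\otimes A$ and $E_1\otimes A$. We denote by $\tr_AX$ the triple of partial traces, and by $\Phi X$ the triple with entries $(\mathrm{id}\otimes\Phi_{ij})(X_{ij})$.

The following bookkeeping is familiar from quantum query complexity (Barnum, Saks and Szegedy 2003).

\begin{proposition}\label{gram}
The Gram triples reached by adaptive strategies are exactly those obtained from $(1,1,1)$ by $N$ steps of the following kind: choose a positive triple $X$ with $\tr_AX=\Gamma$, and replace $\Gamma$ by $\Phi X$.
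\end{proposition}

\textbf{Proof:} Write a pair of inputs on $M\otimes A$ as $\omega_i=W_iW_i^*$, where $W_i=\sum_mW_{i,m}\otimes|m\rangle$. Put
\[
X_{ij}=\sum_{m,n}W_{i,m}^*W_{j,n}\otimes|m\rangle\langle n| .
\]
This triple is positive, and every positive triple has this form, as one sees by factoring its block matrix. The Gram triple of the inputs is $\tr_AX$. The outputs have factors $e\otimes|y\rangle\mapsto(I\otimes K_{i,y})W_ie$, whose Gram triple is $\Phi X$.

Finally, an isometry preserves the Gram triple. Conversely, two pairs of factors with the same Gram triple are related by an isometry, after enlarging $M$ if necessary. QED.

The amortized inequality extends to triples that do not come from states.

\begin{proposition}\label{chain}
Let $X_{00}$ and $X_{11}$ be positive definite and let $X_{01}$ be arbitrary. Then $T_s(\Phi X)\ge q_s\,T_s(\tr_AX)$.
\end{proposition}

\textbf{Proof:} For small $\epsilon>0$ the triple $(X_{00},\epsilon X_{01},X_{11})$ is positive, so it describes a pair of unnormalized inputs. Apply (\ref{amortized}) and Proposition \ref{oneshot} to this pair, and divide by $\epsilon^2$. QED.

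\subsection{Bounds}

\begin{theorem}\label{converse}
For every pair of channels,
\[
\overline\xi_{\ad}\le C_{\am}.
\]
If $C_{\am}$ is finite, then $R_N\ge\exp[-NC_{\am}-O(N^{7/8})]$ for adaptive strategies. More generally, let $r_0,r_1\ge0$, and suppose that $\alpha\le e^{-Nr_0}$ and $\beta\le e^{-Nr_1}$ can be achieved for infinitely many $N$. Then
\begin{equation}\label{hoeffding}
\inf_{0<s<1}\left[sr_0+(1-s)r_1+\log q_s\right]\le0 .
\end{equation}
\end{theorem}

The proof follows an average of $H_u$ with a weight whose logarithm has slowly varying slope. By (\ref{integral}), this average looks locally like $T_s$, with $s$ depending on the location. We cut $G$ into pieces according to the value of $\ell_{ab}$ and apply Proposition \ref{chain} to each piece. The cutoffs are modeled on the IMS localization method for Schr\"odinger operators (see Cycon et al.\ 1987).

\textbf{Proof:} Let $q=\inf_sq_s$; we may assume $q>0$. Put $m=\min(m_0,m_1)$, fix $0<\eta<1$, and define
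\[
\psi(u)=(1-\eta)\sqrt{\eta^{-14}+u^2},\qquad w=e^{-\psi},\qquad \Psi(\Gamma)=\int H_u(\Gamma)w(u)\,du .
\]
Then $|\psi'|\le1-\eta$ and $0\le\psi''\le\eta^7$. Since $\frac12e^{-|v|}\le k(v)\le e^{-|v|}$, for every real $\ell$ we have
\begin{equation}\label{smooth}
\tfrac12w(\ell)\le\int k(u-\ell)w(u)\,du\le\tfrac2\eta\,w(\ell).
\end{equation}
We claim that each step $\Gamma\to\Gamma'=\Phi X$ of Proposition \ref{gram} satisfies
\begin{equation}\label{step}
\Psi(\Gamma')\ge q\,e^{-K\eta}\,\Psi(\Gamma),\qquad K=\tfrac32+4\pi d/\sqrt m .
\end{equation}

\emph{(1) Comparing the output with the input.} Write $\Gamma=(P,G,S)$ and $\Gamma'=(P',G',S')$. Restrict $E_0$ and $E_1$ to the supports of $P$ and $S$; this loses no part of $X$. The operators
\[
\widetilde X_{00}=X_{00}+\eta P\otimes I/d,\qquad \widetilde X_{11}=X_{11}+\eta S\otimes I/d
\]
are positive definite, with partial traces $(1+\eta)P$ and $(1+\eta)S$. Let $\widetilde P\ge P'$ and $\widetilde S\ge S'$ be their images under $\Phi_{00}$ and $\Phi_{11}$. Every $Z\ge0$ satisfies $Z\le d\,(\tr_AZ)\otimes I$. Hence
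\[
\eta m\,P\otimes I\le\widetilde P\le2d^2P\otimes I,
\]
and the same holds for $\widetilde S$ and $S$.

Put $h_u(Y)=H_u(\widetilde P,Y,\widetilde S)$. Let $Y_{ab}$ be the blocks of $Y$ in the eigenbases of $P$ and $S$. By monotonicity of $H_u$,
\begin{equation}\label{compare}
\eta m\,h_u(Y)\le\sum_{a,b}\frac{\|Y_{ab}\|_2^2}{\sqrt{\lambda_a\mu_b}}\,k(u-\ell_{ab})\le2d^2h_u(Y).
\end{equation}
Here and in the next two steps $\lambda_a,\mu_b,\ell_{ab}$ belong to the input triple $\Gamma$. Monotonicity also gives
\[
\widetilde\Psi:=\int h_u(G')w(u)\,du\le\Psi(\Gamma').
\]

\emph{(2) Cutting into pieces.} Let $L=\eta^{-3}$. For real $t$ put
\[
\chi_t(v)=L^{-1/2}\cos\frac{\pi(v-t)}{2L}\quad\text{if }|v-t|\le L,
\]
and $\chi_t(v)=0$ otherwise. Since $\int\chi_0^2=1$ and $\int(\chi_0')^2=\pi^2/(4L^2)$,
\begin{equation}\label{cutoff}
\int\chi_t(v)^2dt=1,\qquad\int(\chi_t(v)-\chi_t(u))^2dt\le\frac{\pi^2(v-u)^2}{4L^2}.
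\end{equation}
Let $w_t(u)=w(t)e^{-\psi'(t)(u-t)}$. The bounds on $\psi''$ give
\begin{equation}\label{tangent}
w_t(u)\ge w(u)\ \text{ for all }u,\qquad w_t(u)\le e^{\eta/2}w(u)\ \text{ if }|u-t|\le L .
\end{equation}

For a function $f$, let $f\cdot Y$ be the operator with blocks $f(\ell_{ab})Y_{ab}$. This operation acts only on $E_0$ and $E_1$, so it commutes with $\tr_A$ and with $\Phi_{01}$. Apply Proposition \ref{chain} to $(\widetilde X_{00},\chi_t\cdot X_{01},\widetilde X_{11})$, choosing $s$ so that $2s-1=-\psi'(t)$. By (\ref{integral}), the result reads
\[
\int h_u(\chi_t\cdot G')\,w_t(u)\,du\ge\frac q{1+\eta}\int H_u(P,\chi_t\cdot G,S)\,w_t(u)\,du .
\]
On the right replace $w_t$ by the smaller weight $w$, and then integrate over $t$. By (\ref{H}) and (\ref{cutoff}),
\begin{equation}\label{pieces}
I_0:=\iint h_u(\chi_t\cdot G')\,w_t(u)\,du\,dt\ge\frac q{1+\eta}\Psi(\Gamma).
\end{equation}

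\emph{(3) Reassembling the output.} Write
\[
\chi_t\cdot G'=\chi_t(u)G'+(\chi_t-\chi_t(u))\cdot G' .
\]
Let $I_1$ and $I_2$ be the double integral in (\ref{pieces}) evaluated on the first and second summand. Minkowski's inequality gives $\sqrt{I_0}\le\sqrt{I_1}+\sqrt{I_2}$. By (\ref{cutoff}) and (\ref{tangent}), $I_1\le e^{\eta/2}\widetilde\Psi$.

To bound $I_2$, note that $\chi_t(\ell)\ne\chi_t(u)$ only if $t$ is within $L$ of $u$ or of $\ell$. Both $\log w$ and $\log w_t$ have slope at most $1-\eta$ in absolute value. So in either case (\ref{tangent}) gives
\[
w_t(u)\le e^{\eta/2}\,w(\ell)\,e^{(1-\eta)|u-\ell|}.
\]
Therefore
\begin{align*}
\iint(\chi_t(\ell)-\chi_t(u))^2k(u-\ell)w_t(u)\,dt\,du
&\le e^{\eta/2}w(\ell)\frac{\pi^2}{4L^2}\int v^2e^{-\eta|v|}dv\\
&=e^{\eta/2}\pi^2\eta^3w(\ell).
\end{align*}
Now use the left half of (\ref{compare}), and then (\ref{smooth}) with the right half of (\ref{compare}):
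\[
I_2\le\frac{e^{\eta/2}\pi^2\eta^2}{m}\sum_{a,b}\frac{\|G'_{ab}\|_2^2}{\sqrt{\lambda_a\mu_b}}\,w(\ell_{ab})\le\frac{4\pi^2d^2\eta^2}{m}\,e^{\eta/2}\,\widetilde\Psi .
\]
Thus $I_0\le e^{\eta/2}(1+2\pi d\eta/\sqrt m)^2\,\Psi(\Gamma')$. Together with (\ref{pieces}) this proves (\ref{step}).

\emph{(4) The first and last triples.} By (\ref{smooth}), $\Psi(1,1,1)\ge\frac12\exp(-\eta^{-7})$. Now let $\Gamma$ be the final triple. We have $w(\ell)\le e^{-(1-\eta)|\ell|}$ and $e^{-|\ell|}\le2k(\ell)$. So (\ref{smooth}) and H\"older's inequality give
\[
\Psi(\Gamma)\le\frac2\eta\sum_{a,b}\frac{|G_{ab}|^2}{\sqrt{\lambda_a\mu_b}}\,e^{-(1-\eta)|\ell_{ab}|}\le\frac2\eta\,(2H_0(\Gamma))^{1-\eta}\,T_{1/2}(\Gamma)^\eta .
\]
By Proposition \ref{oneshot}, $T_{1/2}(\Gamma)\le1$ and $H_0(\Gamma)\le\alpha+\beta$. Applying (\ref{step}) $N$ times, we find
\[
(1-\eta)\log[2(\alpha+\beta)]\ge N\log q-KN\eta-\eta^{-7}-\log(4/\eta).
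\]
The choice $\eta=N^{-1/8}$ gives the bound on $R_N$.

The argument used normalization only through $\Phi_{ii}(I/d)\le I$ and $T_{1/2}\le1$. It therefore applies also to the maps $e^{-r_1}\N_0$ and $e^{-r_0}\N_1$. For these maps $q_s$ is multiplied by $e^{-sr_1-(1-s)r_0}$, and $\alpha+\beta$ is replaced by $e^{-Nr_1}\alpha+e^{-Nr_0}\beta\le2e^{-N(r_0+r_1)}$. Letting $N\to\infty$ gives (\ref{hoeffding}).

QED.

\subsection{Special Cases}

When is the bound attained? The obstacle is that the inputs in (\ref{amortized}) depend on the unknown hypothesis. We first reduce them to a simple form.

Let $\tau_n$ be the marginal on $A^{\otimes n}$ of the uniform state on the symmetric subspace of $(A\otimes A)^{\otimes n}$, as in Christandl, K\"onig and Renner (2009). This subspace has dimension at most $p_n=(n+1)^{d^2}$ and contains a purification of every $\tau^{\otimes n}$. Hence
\begin{equation}\label{universal}
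\tau^{\otimes n}\le p_n\tau_n\quad\text{for every state }\tau\text{ of }A .
\end{equation}
Put $\Omega_i=\Phi_{ii}^{\otimes n}(\tau_n)$. For a complex $d\times d$ matrix $x$ of trace one, not necessarily Hermitian, define the triple
\[
\Delta_n(x)=\big(\Omega_0,\ \Phi_{01}(x)^{\otimes n},\ \Omega_1\big).
\]

\begin{proposition}\label{pure}
We have $q_s=\inf_{x,n}T_s(\Delta_n(x))^{1/n}$. More precisely, for every $\bar q>q_s$ there is an $x$ such that $T_s(\Delta_n(x))\le\bar q^{\,n}$ for all large $n$.
\end{proposition}

\textbf{Proof:} Applying Proposition \ref{chain} to the factors of $(\tau_n,x^{\otimes n},\tau_n)$ one at a time gives $T_s(\Delta_n(x))\ge q_s^n$. For the other direction we use the three-lines theorem, a standard tool for R\'enyi divergences (see Beigi 2013).

Choose a positive triple $X$, with $\tr_AX=(P,G,S)$ and $\Phi X=(P',G',S')$, such that $Q=T_s(\tr_AX)$ and $Q'=T_s(\Phi X)$ satisfy $Q'/Q<\bar q$. Put
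\[
U=P^{(s-1)/2}GS^{-s/2},\qquad U'=(P')^{(s-1)/2}G'(S')^{-s/2},
\]
so that $\|U\|_2^2=Q$ and $\|U'\|_2^2=Q'$. On the strip $0\le\mathrm{Re}\,z\le1$ define
\begin{gather*}
J(z)=S^{-z/2}U^*P^{(z-1)/2},\qquad Y(z)=(P')^{(1-z)/2}U'(S')^{z/2},\\
g(z)=\tr_{E_1}[(J(z)\otimes I)Y(z)]=\tr_{E_0}[Y(z)(J(z)\otimes I)],\\
f(z)=\Omega_0^{(z-1)/2}\,g(z)^{\otimes n}\,\Omega_1^{-z/2}.
\end{gather*}
These functions are analytic and bounded. Let $x=Q^{-1}\tr_{E_1}[(J(s)\otimes I)X_{01}]$. Then $\tr x=Q^{-1}\tr J(s)G=1$. Since $Y(s)=G'$, we have $g(s)=Q\,\Phi_{01}(x)$, and so
\[
\|f(s)\|_2^2=Q^{2n}\,T_s(\Delta_n(x)).
\]

Let $\mathrm{Re}\,z=0$. Then $\tr JPJ^*=Q$, so
\[
\tau=Q^{-1}\tr_{E_1}[(J\otimes I)X_{00}(J^*\otimes I)]
\]
is a state of $A$. Also $Y=(P')^{1/2}D$ with $\|D\|_2^2=Q'$. Expanding the partial trace in a basis $|b\rangle$ of $E_1$ gives $g=g_1g_2$, where $g_1$ is the row of operators $(\langle b|J\otimes I)(P')^{1/2}$ and $g_2$ is the column of operators $D(|b\rangle\otimes I)$. These satisfy
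\[
g_1g_1^*=Q\,\Phi_{00}(\tau),\qquad\|g_2\|_2^2=Q' .
\]
By (\ref{universal}), $\|\Omega_0^{-1/2}g_1^{\otimes n}\|^2\le p_nQ^n$. Hence $\|f(z)\|_2^2\le p_n(QQ')^n$.

If $\mathrm{Re}\,z=1$, then $\tr J^*SJ=Q$ and $Y=D(S')^{1/2}$ with $\|D\|_2^2=Q'$. The same argument applies to $g^*$, with the hypotheses interchanged, and gives the same bound. The three-lines theorem now yields $T_s(\Delta_n(x))\le p_n(Q'/Q)^n$.

QED.

Following Duan, Feng and Ying (2009), call the channels \emph{disjoint} if some state of $M\otimes A$ gives two outputs whose supports have no common non-zero vector.

\begin{theorem}\label{exact}
If the channels are disjoint and $C_{\am}>-\log(m_0m_1)$, then
\[
\underline\xi_{\ad}=\overline\xi_{\ad}=C_{\ad}=C_{\am}.
\]
\end{theorem}

The case $C_{\am}=\infty$ corresponds to the Duan--Feng--Ying criterion for perfect discrimination. We borrow their idea of first making the two supports nearly orthogonal. The new point is that near-orthogonality can then be maintained indefinitely.

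\textbf{Proof:} Take any $\bar q$ with $e^{-C_{\am}}<\bar q<m_0m_1$. Choose $s$ with $q_s<\bar q$, and then $x$ as in Proposition \ref{pure}. Since $\Omega_i\le I$, for large $n$ we have
\[
\|\Phi_{01}(x)^{\otimes n}\|_2^2\le T_s(\Delta_n(x))\le\bar q^{\,n}.
\]
By (\ref{universal}) with $\tau=I/d$, we also have $\Omega_i\ge p_n^{-1}m_i^nI$. Thus
\[
c(\Delta_n(x))\le p_n\left(\frac{\bar q}{m_0m_1}\right)^{n/2}\le1
\]
for large $n$. Fix such an $n$, and put $c_0=c(\tau_n,x^{\otimes n},\tau_n)$.

Both $c$ and $T_s$ are multiplicative when triples are tensored entry by entry. By disjointness, one use of the channel can produce a Gram triple with $c<1$. Hence some number $n_0$ of uses produces $\Gamma=(P,G,S)$ with $c(\Gamma)\le1/c_0$. By (\ref{angle}), the triple
\[
(P\otimes\tau_n,\ G\otimes x^{\otimes n},\ S\otimes\tau_n)
\]
is positive, and its partial trace is $\Gamma$. By Proposition \ref{gram} it is an admissible input for $n$ further uses.

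The output triple is $\Gamma\otimes\Delta_n(x)$. So $Q_s$ is multiplied by at most $\bar q^{\,n}$, while $c$ does not increase, and the step can be repeated. After $n_0+jn$ uses we have $Q_s\le\bar q^{\,jn}$. Letting $j\to\infty$ gives $C_{\ad}\ge-\log\bar q$. Hence $C_{\ad}\ge C_{\am}$, and (\ref{sandwich}) and Theorem \ref{converse} finish the proof.

QED.

\begin{corollary}\label{qubit}
Let $\N_0,\N_1$ be arbitrary channels with amortized distance $C_{\am}$. Let $\phi_0,\phi_1$ be unit vectors in $\mathbb C^2$ with $0<|\langle\phi_0|\phi_1\rangle|^2<m_0m_1$. Then the adaptive rate for the channels $\omega\mapsto\N_i(\omega)\otimes|\phi_i\rangle\langle\phi_i|$ is exactly
\[
C_{\am}-\log|\langle\phi_0|\phi_1\rangle|^2 .
\]
\end{corollary}

\textbf{Proof:} The new channels are disjoint and have the same $m_i$. Each $q_s\le1$ is multiplied by $|\langle\phi_0|\phi_1\rangle|^2$, so Theorem \ref{exact} applies. QED.

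The second term is Kargin's rate for the two pure states alone. Thus $C_{\am}$ is the amount that the channels add to it. Consequently $C_{\am}$ is the smallest of all general upper bounds on the adaptive rate that grow by at most this term when the qubit is added. The amortized fidelity bound of Wilde et al.\ (2020) is of this kind, so Theorem \ref{converse} is never weaker than that bound.

\section{Parallel Strategies}

We now ask whether the first inequality in (\ref{sandwich}) is an equality. Let $0<\gamma<1$, and consider two measurements of a qubit, with outcomes $y=0,1,2$, that also return the qubit:
\[
\N_i(\omega)=\sum_yD_{i,y}\,\omega\,D_{i,y}\otimes|y\rangle\langle y| .
\]
The operators are
\[
\begin{array}{c|ccc}
 & y=0 & y=1 & y=2\\ \hline
D_{0,y} & \diag(\sqrt\gamma,\sqrt{1-\gamma}) & \diag(0,\sqrt\gamma) & \diag(\sqrt{1-\gamma},0)\\
D_{1,y} & \diag(\sqrt\gamma,0) & \diag(\sqrt{1-\gamma},\sqrt\gamma) & \diag(0,\sqrt{1-\gamma})
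\end{array}
\]

\begin{theorem}\label{parallel}
For these channels,
\[
C_{\pa}\le\frac{25}{16}\log\frac1\gamma+\log2,\qquad \underline\xi_{\pa}\ge\log\frac{1-\gamma}{\gamma^2}.
\]
In particular, $C_{\pa}<4.3$ and $\underline\xi_{\pa}>4.49$ when $\gamma=1/10$. The inequality $\underline\xi_{\pa}>C_{\pa}$ holds on a non-empty open set of pairs of channels.
\end{theorem}

\textbf{Proof:} Take a pure input. For a string of outcomes $y$, the two hypotheses leave unnormalized vectors $v_0(y)$ and $v_1(y)$. Let $P(y)$ and $S(y)$ be their squared norms and $G(y)$ their inner product.

\emph{(1) A good strategy.} Use the input $(|0^N\rangle+|1^N\rangle)/\sqrt2$. The product $D_{0,y}D_{1,y}$ equals $\gamma|y\rangle\langle y|$ for $y=0,1$ and vanishes for $y=2$. So the two vectors are orthogonal unless the string is $0^N$ or $1^N$. For the string $0^N$,
\[
\sqrt2\,v_0=\gamma^{N/2}|0^N\rangle+(1-\gamma)^{N/2}|1^N\rangle,\qquad\sqrt2\,v_1=\gamma^{N/2}|0^N\rangle .
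\]
Accept hypothesis $0$ on the span of $v_0$. The error is $G^2/P\le\gamma^{2N}/(1-\gamma)^N$. The string $1^N$ is symmetric, and the bound on $\underline\xi_{\pa}$ follows.

\emph{(2) The regularized distance.} Fix $s$ and put
\[
z_0=\tfrac12\gamma^{3/2+s/2-s^2},\qquad z_1=\tfrac12\gamma^{1+3s/2-s^2},\qquad Z=\diag(z_0,z_1).
\]
Both exponents are at most $25/16$, and they differ by at most $1/2$. Assign to the three outcomes the weights
\[
a=\Big(\frac{z_1}2,\frac{z_1}{2\gamma},0\Big),\qquad b=\Big(\frac{z_0}{2\gamma},\frac{z_0}2,0\Big),\qquad u=\Big(\frac{z_0}\gamma,\frac{z_1}\gamma,0\Big).
\]
Direct substitution gives $u_y^2=a_y^{1-s}b_y^s$ and
\[
\sum_yu_yD_{0,y}D_{1,y}=Z,\qquad\sum_ya_yD_{0,y}^2\le Z,\qquad\sum_yb_yD_{1,y}^2\le Z .
\]
Extend the weights multiplicatively to strings. For an arbitrary pure input, let $\zeta$ be the expectation of $Z^{\otimes N}$. Then $\sum uG=\zeta$, $\sum aP\le\zeta$ and $\sum bS\le\zeta$. Since $Q_s=\sum|G|^2P^{s-1}S^{-s}$, H\"older's inequality gives
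\[
\zeta^2\le Q_s\sum u^2P^{1-s}S^s\le Q_s\Big(\sum aP\Big)^{1-s}\Big(\sum bS\Big)^s\le Q_s\,\zeta .
\]
Hence $Q_s\ge\zeta\ge(\gamma^{25/16}/2)^N$ for every input, every $N$ and every $s$.

\emph{(3) Perturbation.} Fix $\gamma=1/10$ and consider the pairs
\begin{equation}\label{noise}
(1-\delta)\N_i+\delta\mathcal E_i,\qquad i=0,1,
\end{equation}
where $\mathcal E_0,\mathcal E_1$ are arbitrary channels. For each $\delta>0$ they form a set with non-empty interior. Under any strategy their final states dominate $(1-\delta)^N\rho_i$. So the regularized distance grows by at most $-\log(1-\delta)$.

Let $\sigma_0=\diag(1-\epsilon,\epsilon)$ and $\sigma_1=\diag(\epsilon,1-\epsilon)$, with $0<\epsilon<1/2$. Use as input a purification of $(\sigma_0^{\otimes N}+\sigma_1^{\otimes N})/2$. The form $H_0$ is convex in $G$, non-increasing in $P$ and $S$, and bounded by both $T_s$ and $T_{1-s}$. So (\ref{chengliu}) gives, for any pair of channels, $R_N\le t_0^N+t_1^N$, where
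\begin{align*}
t_0&=T_s\big(\Phi_{00}(\sigma_1),\Phi_{01}(\sigma_0),\Phi_{11}(\sigma_0)\big),\\
t_1&=T_{1-s}\big(\Phi_{00}(\sigma_1),\Phi_{01}(\sigma_1),\Phi_{11}(\sigma_0)\big).
\end{align*}
For the unperturbed channels both numbers tend to $\gamma^{2-s}(1-\gamma)^{s-1}$ as $\epsilon\to0$. Fix $s$ and $\epsilon$ so small that $t_0,t_1<e^{-4.4}$.

The triples $(\sigma_1,\epsilon\sigma_j,\sigma_0)$ are positive. Thus $\epsilon^2t_j$ is the value of $Q_s$ or $Q_{1-s}$ on the outputs of a fixed pair of inputs, and it depends continuously on the channels. For small $\delta$, every pair (\ref{noise}) therefore has $C_{\pa}<4.4<\underline\xi_{\pa}$.

QED.

\section{Illustration}

The next example separates the adaptive rate from both $C_{\ad}$ and $C_{\am}$. The device offers two one-sided checks, one for each hypothesis. A check works well only on a special qubit, and the device supplies this qubit together with a noisy vote. The researcher can choose the check after seeing the votes, whereas the Chernoff distance fixes $s$ in advance.

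Let $\kappa\ge1$, $\nu=e^{-\kappa}$ and $\epsilon=e^{-4\kappa^2}$. Put
\[
\phi_i=\frac{|0\rangle+(-1)^i\sqrt{1-\nu}\,|1\rangle}{\sqrt{2-\nu}},\qquad r=\langle\phi_0|\phi_1\rangle=\frac\nu{2-\nu}\ge\frac\nu2 .
\]
The input of $\N_i$ is a qubit and a three-level register. The channel measures the register, which selects one of the following modes.

\emph{Vote.} It emits a bit that equals $i$ with probability $1-\epsilon$, and a new qubit in the state $\phi_i$.

\emph{Check $j$}, for $j=0,1$. It measures the input qubit with the operators $\diag(\sqrt{1-\nu},1)$ (a \emph{pass}) and $\diag(\sqrt\nu,0)$ (a \emph{click}). After a click it sounds an alarm with probability $1-\epsilon$ if $i\ne j$, and it stays silent if $i=j$. The new qubit is set to $|0\rangle$.

The output consists of both qubits and a classical record of the mode and all outcomes.

\begin{theorem}\label{adaptive}
For these channels, as $\kappa\to\infty$,
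\[
C_{\ad}=2\kappa^2+O(\kappa),\qquad\underline\xi_{\ad},\,\overline\xi_{\ad}=3\kappa^2+O(\kappa),\qquad C_{\am}\ge4\kappa^2-O(\kappa).
\]
The inequality $\underline\xi_{\ad}>C_{\ad}$ holds on a non-empty open set of pairs of channels.
\end{theorem}

\textbf{Proof:} \emph{(1) A good strategy.} Let $N=2n$. Take $n$ votes and let $j$ be the majority, breaking ties arbitrarily. Then send each of the $n$ qubits $\phi_i$ through check $j$.

A pass maps $\phi_0$ and $\phi_1$ to orthogonal vectors, as in unambiguous discrimination, so measuring the qubit reveals $i$. An alarm also reveals $i$. If all checks are silent clicks, answer $j$. An error requires at least $n/2$ wrong votes and $n$ missed alarms, so its probability is at most $2^n\epsilon^{3n/2}$. Hence $\underline\xi_{\ad}\ge3\kappa^2-\frac12\log2$.

\emph{(2) The regularized distance.} A single vote has $Q_{1/2}\le2\sqrt\epsilon$, so $C_{\ad}\ge2\kappa^2-\log2$.

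For the upper bound, we may assume that the researcher acts by isometries and keeps a copy of every classical record. For each history of records the hypotheses then leave two vectors, with squared norms $P,S$ and inner product $G$. Fix $s$, let $t=\min(s,1-s)$, and put $p=2+2\kappa(1-2t)$, so that $\nu^{p-2}=\epsilon^{1/2-t}$. Define
\[
W=P^sS^{1-s}\Big(\frac{|G|}{\sqrt{PS}}\Big)^p=\frac{|G|^p}{P^{p/2-s}\,S^{p/2-1+s}},
\]
with $W=0$ if $G=0$. Initially $W=1$. Since $p\ge2$, the sum of $W$ over all histories is at most $Q_s$.

Consider one use of the channel. Measuring the mode splits $(P,G,S)$ into three summands, and by H\"older's inequality the sum of $W$ does not decrease.

In a vote, one of the two outcomes multiplies $W$ by at least
\[
\tfrac12\epsilon^tr^p\ge2^{-p-1}\nu^2\sqrt\epsilon .
\]
In a check, $G$ is the sum of the inner products for the pass and the click, taken before the alarm. One of these has modulus at least $|G|/2$. If it is the pass, $W$ is multiplied by at least $2^{-p}$, because $P$ and $S$ do not grow. If it is the click, $P$ and $S$ are multiplied by at most $\nu$. Then the silent click multiplies $W$ by at least
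\[
2^{-p}\nu^{1-p}\epsilon^{1-t}\ge2^{-p}\sqrt\epsilon .
\]
So $Q_s\ge(2^{-p-1}\nu^2\sqrt\epsilon)^N$ for every strategy. Since $p\le2+2\kappa$,
\[
C_{\ad}\le2\kappa^2+2\kappa+(2\kappa+3)\log2 .
\]

\emph{(3) The upper bound on the rate.} Write the two vectors of a history as $\sqrt{\pi_i}\,v_i$, where $\pi_i$ is the product of the classical probabilities of its votes, alarms and silences under hypothesis $i$. Now let $P,G,S$ refer to $v_0,v_1$, and put
\[
p=\kappa+1,\qquad W=|G|^p/(P+S)^{p-1}.
\]
We follow a single history. At each use, choose a mode that keeps at least one third of $W$; it exists by H\"older's inequality. In votes, choose the outcomes $0$ and $1$ alternately. Each vote multiplies $W$ by $r^p$. In a check, choose as in step (2) either the pass, with factor at least $2^{-p}$, or the silent click, with factor at least $2^{-p}\nu^{1-p}$.

If this history has $n_1$ votes and $n_2$ clicks, then $\min_i\pi_i\ge(\epsilon/2)^{(n_1+1)/2}\epsilon^{n_2}$. Both $\sqrt\epsilon\,\nu^{p-1}$ and $\epsilon\,\nu^{1-p}$ equal $e^{-3\kappa^2}$. Hence Proposition \ref{oneshot} gives
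\[
\alpha+\beta\ge\frac{\pi_0\pi_1|G|^2}{\pi_0P+\pi_1S}\ge W\min_i\pi_i\ge2^{-p}\sqrt\epsilon\;e^{-N(3\kappa^2+O(\kappa))}.
\]

\emph{(4) The amortized distance.} Use $\phi_0$ and $\phi_1$ as the two inputs to check $0$. They have $Q_s=r^2$. A click has probability $r$, so the outputs have $Q_s=r\epsilon^{1-s}$. Letting $s\to0$ gives $C_{\am}\ge4\kappa^2-\kappa-\log2$.

\emph{(5) Perturbation.} Consider the pairs (\ref{noise}) with $\delta=\epsilon^{18}$. As before, $C_{\ad}$ grows by at most $-\log(1-\delta)$. Each use can be regarded as faulty, independently, with probability $\delta$. Run the strategy of step (1), but reject the majority $j$ only if more than $n/12$ checks point to the other hypothesis.

More than $n/12$ faults occur with probability at most $4^n\delta^{n/12}=4^n\epsilon^{3n/2}$. Suppose there are at most $n/12$. Call a vote and its check clean if neither is faulty. A clean check never points to the false hypothesis, so a correct majority is never rejected. An error therefore requires, among the clean pairs, at least $5n/12$ wrong votes and $5n/6$ missed alarms. This has probability at most $4^n\epsilon^{5n/4}$. Thus $\underline\xi_{\ad}\ge\frac52\kappa^2-\log2$, which exceeds $C_{\ad}$ when $\kappa$ is large.

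QED.

Taking $r_0=r_1$ shows that the Hoeffding bound (\ref{hoeffding}) also becomes false, for both classes of strategies, if $q_s$ is replaced by its regularized version.

\section{Conclusion}

Regularization gives the Stein and strong converse rates for quantum channels, but it does not give the Chernoff rate. What holds for every pair of channels is
\[
C_{\ad}\le\underline\xi_{\ad}\le\overline\xi_{\ad}\le C_{\am}.
\]
The four quantities coincide for disjoint channels that are far enough apart, and both outer inequalities can be strict for a single pair.

Three problems are left. The first is to find an expression for the rate of an arbitrary pair, or even to prove that the lower and upper rates always agree. The second is to determine the largest ratio of the adaptive rate to $C_{\ad}$, which by (\ref{sandwich}) and Theorem \ref{adaptive} lies between $3/2$ and $2$. The third is to characterize the pairs for which the amortized bound is attained.

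\end{document}
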